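\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}
\usepackage{times}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\rB}{\mathrm B}
\newcommand{\rC}{\mathrm C}
\newcommand{\rD}{\mathrm D}
\newcommand{\rE}{\mathrm E}
\newcommand{\rF}{\mathrm F}
\newcommand{\rG}{\mathrm G}
\newcommand{\rH}{\mathrm H}
\newcommand{\rI}{\mathrm I}
\newcommand{\rJ}{\mathrm J}
\newcommand{\rK}{\mathrm K}
\newcommand{\rL}{\mathrm L}
\newcommand{\rM}{\mathrm M}
\newcommand{\rP}{\mathrm P}
\newcommand{\rQ}{\mathrm Q}
\newcommand{\rR}{\mathrm R}
\newcommand{\rS}{\mathrm S}
\newcommand{\rT}{\mathrm T}
\newcommand{\rU}{\mathrm U}
\newcommand{\rV}{\mathrm V}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bS}{\mathbb S}
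\newcommand{\bT}{\mathbb T}
\newcommand{\cLift}{\mathsf{Lift}}
\newcommand{\cDist}{\mathsf{Dist}}
\newcommand{\cMix}{\mathsf{Mix}}
\newcommand{\cSet}{\mathsf{Set}}
\newcommand{\cMod}{\mbox{-}\mathsf{Mod}}
\newcommand{\idty}{\mathsf{id}}
\newcommand{\Lad}{\mathrm{Lad}}
\newcommand{\Lan}{\operatorname{Lan}}
\newcommand{\colim}{\operatorname{colim}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title{Distributive laws arising from a given adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Kowalzig, Kr\"ahmer and Slevin, a lift of a comonad
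through an adjunction yields a comonad distributive law and a mixed
one. We study the converse for a prescribed adjunction. Between
locally presentable categories, every accessible comonad distributive
law arises in this way, from an initial and from a terminal lift, and
we determine exactly when the lift is always unique. Accessibility is
superfluous for module categories, but an example on the category of
graphs shows that it cannot be omitted in general. For categories with
finite products, lifts are equivalent to mixed distributive laws if
and only if the adjunction is monadic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and aim}
B\"ohm and \c Stefan \cite{BS08} construct duplicial objects, and hence
cyclic homology theories, from a distributive law between two comonads
and a pair of coefficients. A source of such laws was identified by
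Kowalzig, Kr\"ahmer and Slevin \cite{KKS15}. Let $\rF\dashv\rU$ be an
adjunction, with monad $\bB$ on $\cA$ and comonad $\bT$ on $\cB$, where
$\rB=\rU\rF$ and $\rT=\rF\rU$. Suppose that comonads $\bC$ and $\bS$ are
related by a lax isomorphism $\Omega\colon\rC\rU\to\rU\rS$,
$$
\xymatrix@C=14mm@R=9mm{
\cB \ar[r]^{\rS}\ar[d]_{\rU} & \cB \ar[d]^{\rU}\\
\cA \ar[r]_{\rC} & \cA}
$$
and let $\Lambda\colon\rF\rC\to\rS\rF$ be the mate of $\Omega$. We call
$(\bC,\bS,\Omega)$ a \emph{lift}. The main theorem of \cite{KKS15} states
that
\begin{equation}\label{laws}
\theta=\Omega^{-1}\rF\circ\rU\Lambda\colon\rB\rC\to\rC\rB,
\qquad
\chi=\Lambda\rU\circ\rF\Omega^{-1}\colon\rT\rS\to\rS\rT
\end{equation}
are a mixed distributive law and a comonad distributive law. These are
said to \emph{arise from} $\rF\dashv\rU$. Slevin \cite{Sle16} extended
the theorem to arbitrary $2$-categories, and it is the starting point of
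the recent articles \cite{BBK25,BT26}.

A converse is classical for two particular adjunctions. Lifts through
the Eilenberg-Moore adjunction of $\bB$ correspond to the laws $\theta$
\cite{App65,Wol73,Joh75}, and lifts through the coKleisli adjunction of
$\bT$ correspond to the laws $\chi$. So each law arises from \emph{some}
adjunction \cite[Section~2.4]{KKS15}. In applications, however, the
adjunction is prescribed, for example by a ring homomorphism, and the
theorem leaves open which laws it produces and from how many lifts.

Our aim is to answer these questions. The formulas \eqref{laws} define
functors
$$
\xymatrix{\cMix(\bB) & \cLift \ar[l]_-{\Theta}\ar[r]^-{\Xi} & \cDist(\bT)}
$$
from the category of lifts to the categories of pairs $(\bC,\theta)$ and
$(\bS,\chi)$. An \emph{extension} of $(\bS,\chi)$ is a lift that $\Xi$
maps to it. The two functors behave quite differently.

\subsection{Comonad distributive laws}
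We say that the image of $\rU$ \emph{has solution sets} if for each
$X\in\cA$ there is a set of morphisms $\rU Y_i\to X$ such that every
morphism $\rU Y\to X$ factors in $\cA$ through one of them. This holds,
for instance, if $\rU$ has a right adjoint.

\begin{thmA}
Let $\rF\dashv\rU$ be an adjunction between locally presentable
categories.
\begin{enumerate}
\item If $\bS$ is an accessible comonad, then a natural transformation
$\chi\colon\rT\rS\to\rS\rT$ is a distributive law if and only if it
arises from $\rF\dashv\rU$. Each such law has an initial and a terminal
extension.
\item If the image of $\rU$ has solution sets, then every law,
accessible or not, has an initial extension. If $\cA$ is pointed, the
converse holds as well.
\item The functor $\Xi$ is an equivalence if and only if every object of
$\cA$ is strictly initial or a retract of some $\rU Y$.
\item Accessibility cannot be omitted from (1): there is a finitary
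monadic adjunction over a presheaf category and a law $\chi$ which does
not arise from it.
\end{enumerate}
\end{thmA}

The existence statements are proved in Section~\ref{existsec}, part (3)
in Section~\ref{uniquesec}, and part (4) and the converse in (2) in
Section~\ref{examplesec}.

The initial extension is a left Kan extension. The transport of
(co)monads by Kan extension is due to Street \cite{Str72}. It generalises
density comonads \cite{AT69} and has recently been developed by Do\~na
Mateo \cite{Don24} and Spivak \cite{Spi25}. We use it as a known tool, and
what has to be shown is that the Kan extension in question, which is
taken along a large category, exists. The terminal extension is
constructed differently, from its category of coalgebras.

\subsection{Mixed distributive laws}
Here the answer is governed by the comparison functor
$\rK\colon\cB\to\cA^\bB$. In particular, the Eilenberg-Moore adjunction
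is essentially the only one for which the classical correspondence holds.

\begin{thmB}
If $\cA$ and $\cB$ have finite products, then $\Theta$ is an equivalence
if and only if $\rU$ is monadic. Moreover, $\Theta$ is faithful, is fully
faithful, or has a fully faithful left adjoint if and only if $\rK$ has
the same property.
\end{thmB}

See Theorem~\ref{mixed}. For $\Theta$ to be merely essentially
surjective we obtain a necessary condition and a sufficient one. They
agree when $\rK$ is fully faithful, but we do not have an exact
criterion in general.

\subsection{Cyclic homology}
The laws studied in \cite{KKS15} are mainly those obtained from a mixed
distributive law by passing to the Eilenberg-Moore category. Our results
show that for module categories this is no restriction. Given any ring
homomorphism $A\to H$, every distributive law between $H\otimes_A-$ and a
second comonad on $H\cMod$ is of this form. The passage from $\theta$ to
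$\chi$ is an equivalence precisely when $X\to H\otimes_AX$ splits for all
$A$-modules $X$ (Corollary~\ref{modules}).

\section{Lifts and distributive laws}

\subsection{Conventions}
We work in a fixed Grothendieck universe, and $\cA,\cB$ are locally
small. The unit and counit of $\rF\dashv\rU$ are $\eta$ and $\epsilon$,
and $f^\flat\colon\rF X\to Y$ is the transpose of $f\colon X\to\rU Y$.
The category of coalgebras over a comonad $\bC$ is written $\cA_\bC$.
Comonad morphisms $\bC'\to\bC$ correspond bijectively to functors
$\cA_{\bC'}\to\cA_\bC$ over $\cA$.

Given a functor $\Sigma$ and comonads $\bS$ on its domain and $\bC$ on
its codomain, $\phi\colon\rC\Sigma\to\Sigma\rS$ is \emph{lax} if
$$
\Sigma\epsilon^\rS\circ\phi=\epsilon^\rC\Sigma,\qquad
\Sigma\Delta^\rS\circ\phi=\phi\rS\circ\rC\phi\circ\Delta^\rC\Sigma,
$$
and $\psi\colon\Sigma\rS\to\rC\Sigma$ is \emph{colax} if
$$
\epsilon^\rC\Sigma\circ\psi=\Sigma\epsilon^\rS,\qquad
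\Delta^\rC\Sigma\circ\psi=\rC\psi\circ\psi\rS\circ\Sigma\Delta^\rS .
$$
An isomorphism is lax if and only if its inverse is colax.

A functor is \emph{accessible} if it preserves $\lambda$-filtered
colimits for some regular cardinal $\lambda$. We use the following
facts from \cite[Chapters~1 and~2]{AR94} on functors between locally
presentable categories. Right adjoints are accessible, and cocontinuous
functors have right adjoints. Composites and finite limits of accessible
functors are accessible. For an accessible functor there are arbitrarily
large regular $\lambda$ such that it preserves $\lambda$-filtered
colimits and $\lambda$-presentable objects. Finally, inserters and
equifiers of accessible functors between accessible categories are
accessible, and cocomplete accessible categories are locally presentable.

\subsection{The categories $\cLift$, $\cDist(\bT)$ and $\cMix(\bB)$}

\begin{defn}
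We consider the following three categories.
\begin{enumerate}
\item The objects of $\cLift$ are the lifts $(\bC,\bS,\Omega)$. A
morphism to $(\bC',\bS',\Omega')$ is a pair of comonad morphisms
$\gamma\colon\bC\to\bC'$, $\sigma\colon\bS\to\bS'$ with
$\Omega'\circ\gamma\rU=\rU\sigma\circ\Omega$.
\item The objects of $\cDist(\bT)$ are the comonads $\bS$ on $\cB$
together with a distributive law $\chi\colon\bT\bS\to\bS\bT$. Morphisms
are comonad morphisms $\sigma$ with
$\sigma\rT\circ\chi=\chi'\circ\rT\sigma$.
\item The objects of $\cMix(\bB)$ are the comonads $\bC$ on $\cA$
together with a mixed distributive law $\theta\colon\bB\bC\to\bC\bB$.
Morphisms are comonad morphisms $\gamma$ with
$\gamma\rB\circ\theta=\theta'\circ\rB\gamma$.
\end{enumerate}
An object is \emph{accessible} if the comonads it consists of are.
\end{defn}

\begin{thm}[{\cite[Theorem~2.5]{KKS15}}]\label{kks}
For every lift, the transformations \eqref{laws} are distributive laws.
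One has
\begin{equation}\label{chichar}
\rU\chi\circ\eta\rU\rS=\Omega\rT\circ\rC\eta\rU\circ\Omega^{-1},
\end{equation}
and $\theta$ is the only lax endomorphism of $\bB$ such that
\begin{equation}\label{thetachar}
\Omega\circ\rC\rU\epsilon\circ\theta\rU=\rU\epsilon\rS\circ\rB\Omega .
\end{equation}
\end{thm}

A morphism of lifts satisfies $\Lambda'\circ\rF\gamma=\sigma\rF\circ\Lambda$.
Hence \eqref{laws} does define functors $\Theta$ and $\Xi$.

\begin{defn}
An \emph{extension} of $(\bS,\chi)$ is a lift $\ell$ with
$\Xi\ell=(\bS,\chi)$. Morphisms of extensions are those of the form
$(\gamma,\idty)$. The extension $\ell$ is \emph{initial} if $\Xi$ is
bijective on $\cLift(\ell,\ell')$ for all lifts $\ell'$, and
\emph{terminal} if $\Xi$ is bijective on $\cLift(\ell',\ell)$ for all
lifts $\ell'$.
\end{defn}

Thus every law has an initial extension if and only if $\Xi$ has a fully
faithful left adjoint.

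\subsection{The coKleisli category}\label{cokleisli}
Let $\cK$ be the category with the same objects as $\cB$ and with
$\cK(Y,Y')=\cA(\rU Y,\rU Y')$. This is the coKleisli category of $\bT$,
and $\rU$ induces a fully faithful functor
$$
\rJ\colon\cK\to\cA,\qquad Y\mapsto\rU Y .
$$
We recall the standard description of distributive laws in these terms
\cite{Bec69,Str72,PW02}. The laws $\chi\colon\bT\bS\to\bS\bT$ correspond
bijectively to the comonads $\bD$ on $\cK$ that satisfy
$$
\rD Y=\rS Y,\qquad \rD(\rU g)=\rU\rS g,\qquad
\epsilon^\rD=\rU\epsilon^\rS,\qquad\Delta^\rD=\rU\Delta^\rS
$$
for all objects $Y$ and morphisms $g$ of $\cB$. The correspondence is
given by
\begin{equation}\label{D}
(\rD f)^\flat=\rS f^\flat\circ\chi_Y,\qquad f\colon\rU Y\to\rU Y' .
\end{equation}
A comonad morphism $\sigma\colon\bS\to\bS'$ belongs to $\cDist(\bT)$ if
and only if $\rU\sigma$ is a natural transformation $\rD\to\rD'$.

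\begin{lem}\label{dictionary}
A lift $(\bC,\bS,\Omega)$ is an extension of $(\bS,\chi)$ if and only if
$\Omega$ is a natural transformation $\rC\rJ\to\rJ\rD$ of functors on
$\cK$.
\end{lem}

\begin{proof}
Let $\chi'$ be the law arising from the lift, and $\bD'$ the associated
comonad. For $f\colon\rU Y\to\rU Y'$ we have
$f=\rU f^\flat\circ\eta_{\rU Y}$. So \eqref{D} and \eqref{chichar} give
$$
\rD'f=\rU\rS f^\flat\circ\Omega_{\rT Y}\circ\rC\eta_{\rU Y}\circ\Omega_Y^{-1}
=\Omega_{Y'}\circ\rC f\circ\Omega_Y^{-1}.
$$
Thus the stated naturality means $\bD=\bD'$, that is, $\chi=\chi'$.
\end{proof}

\section{Existence of extensions}\label{existsec}
Throughout this section, $(\bS,\chi)$ is a law and $\bD$ is the
corresponding comonad on $\cK$.

\subsection{The initial extension}

\begin{lem}\label{kan}
Suppose that the left Kan extension $\rC=\Lan_\rJ(\rJ\rD)$ exists and that
its unit $\kappa\colon\rJ\rD\to\rC\rJ$ is invertible. Then $\rC$ is part
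of a comonad such that $(\bC,\bS,\kappa^{-1})$ is an initial extension of
$(\bS,\chi)$.
\end{lem}

\begin{proof}
We apply the dual of \cite[Theorem~5]{Str72}, which is proved in detail
in \cite[Section~1]{Don24}. It says that $\rC$ has a unique comonad
structure for which $\kappa$ is colax, and that for any comonad $\bC'$ on
$\cA$, the assignment $\gamma\mapsto\gamma\rJ\circ\kappa$ is a bijection
from comonad morphisms $\bC\to\bC'$ to colax transformations
$\rJ\rD\to\rC'\rJ$.

By Lemma~\ref{dictionary}, $(\bC,\bS,\kappa^{-1})$ is an extension of
$(\bS,\chi)$. Let $\ell'=(\bC',\bS',\Omega')$ be a lift and
$\sigma\colon(\bS,\chi)\to\Xi\ell'$ a morphism. Then
$\Omega'^{-1}\circ\rU\sigma\colon\rJ\rD\to\rC'\rJ$ is natural on $\cK$
and colax. It therefore equals $\gamma\rJ\circ\kappa$ for exactly one
comonad morphism $\gamma$, and this equation says that $(\gamma,\sigma)$
is a morphism of lifts.
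\end{proof}

As $\rJ$ is fully faithful, $\kappa$ is invertible whenever the Kan
extension is pointwise, that is, given by the colimits
\begin{equation}\label{pointwise}
\rC X=\colim_{(Y,\,p\colon\rU Y\to X)\in\rJ\downarrow X}\rU\rS Y .
\end{equation}
These colimits are large. We now give two ways of reducing them to
small ones.

\subsection{Solution sets}

\begin{thm}\label{solution}
Let $\cA$ be cocomplete with pullbacks, and suppose that the image of
$\rU$ has solution sets. Then every law $(\bS,\chi)$ has an initial
extension.
\end{thm}

\begin{proof}
Choose a solution set $p_i\colon\rU Y_i\to X$. For each pair $i,j$ choose
a solution set for the pullback $\rU Y_i\times_X\rU Y_j$. Its members are
pairs $a_k\colon\rU Y_k\to\rU Y_i$, $b_k\colon\rU Y_k\to\rU Y_j$ with
$p_i\circ a_k=p_j\circ b_k$.

A cocone on the diagram in \eqref{pointwise} restricts to a family
$c_i\colon\rU\rS Y_i\to Z$ with $c_i\circ\rD a_k=c_j\circ\rD b_k$ for all
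$k$. Conversely, given such a family and $p\colon\rU Y\to X$, write
$p=p_i\circ u$ and put $c_p=c_i\circ\rD u$. If also $p=p_j\circ v$, then
$(u,v)$ factors through some $(a_k,b_k)$, so
$c_i\circ\rD u=c_j\circ\rD v$. Hence the $c_p$ are well defined, and they
form the unique cocone that restricts to the $c_i$. The colimit
\eqref{pointwise} thus exists as a coequaliser of two morphisms
$\coprod_k\rU\rS Y_k\rightrightarrows\coprod_i\rU\rS Y_i$, and
Lemma~\ref{kan} applies.
\end{proof}

\begin{exa}\label{solutionexa}
Solution sets exist if $\cB$ is small. They also exist if $\rU$ has a
right adjoint $\rR$, since the counit $\rU\rR X\to X$ alone is one.
Likewise, any split epimorphism $\rU Y\to X$ is a solution set for $X$.

Now let $\cA=\cSet$. If some $\rU Y$ has two distinct elements, then all
$\eta_X$ are injective, so every nonempty $X$ is a retract of $\rU\rF X$.
For $X=\emptyset$, and if no such $Y$ exists, solution sets exist
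trivially. The same argument works for vector spaces. So over sets and
over vector spaces, every law arises from every adjunction generating
$\bT$.
\end{exa}

\subsection{Accessible comonads}

\begin{thm}\label{accessible}
If $\cA$ and $\cB$ are locally presentable, then every accessible law has
an initial extension, and this extension is accessible.
\end{thm}

\begin{proof}
Choose $\lambda$ such that $\cA$ and $\cB$ are locally
$\lambda$-presentable, $\rU$ and $\rS$ preserve $\lambda$-filtered
colimits, and $\rU$ preserves $\lambda$-presentable objects. Let
$\rI\colon\cK_\lambda\to\cK$ be the inclusion of the essentially small
full subcategory on the $\lambda$-presentable objects of $\cB$, and put
$\rG=\rJ\rD$. We write $W*\rG\rI$ for the colimit of $\rG\rI$ weighted by
a presheaf $W$ on $\cK_\lambda$. This is cocontinuous in $W$.

Each $Y\in\cB$ is a $\lambda$-filtered colimit of $\lambda$-presentable
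objects $Y_i$. By the choice of $\lambda$,
$$
\cK(\rI-,Y)=\cA(\rJ\rI-,\colim_i\rU Y_i)\cong\colim_i\cK_\lambda(-,Y_i).
$$
Hence the canonical morphism $\cK(\rI-,Y)*\rG\rI\to\rG Y$ is the
isomorphism $\colim_i\rU\rS Y_i\to\rU\rS Y$. This shows that
$\rG=\Lan_\rI(\rG\rI)$. Now define
\begin{equation}\label{weighted}
\rC X=\cA(\rJ\rI-,X)*\rG\rI .
\end{equation}
Then $\rC=\Lan_{\rJ\rI}(\rG\rI)=\Lan_\rJ\rG$, and the unit
$\rG\to\rC\rJ$ is the inverse of the isomorphism just found. So
Lemma~\ref{kan} applies. Finally, $\rC$ preserves $\lambda$-filtered
colimits because $\rJ\rI$ takes $\lambda$-presentable values.
\end{proof}

\subsection{The terminal extension}
We need a variant of the usual existence argument for cofree coalgebras,
\emph{cf.}~\cite{Bar93}.

\begin{lem}\label{comonadic}
Let $\rP,\rQ$ be accessible functors from a locally presentable category
$\cA$ to another one, with $\rP$ cocontinuous. Let $\cE$ be the category
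of pairs $(X,x\colon\rP X\to\rQ X)$ that satisfy finitely many equations
$\alpha=\beta\colon\rP X\to\rQ'X$, where each $\rQ'$ is accessible and
$\alpha,\beta$ are natural in $(X,x)$. Then the forgetful functor
$\rV\colon\cE\to\cA$ has a right adjoint, the induced comonad $\bC$ is
accessible, and $\cE\cong\cA_\bC$ over $\cA$.
\end{lem}

\begin{proof}
The category $\cE$ is built from an inserter and equifiers, so it is
accessible. Since $\rP$ preserves colimits, $\rV$ creates them. Hence
$\cE$ is locally presentable and $\rV$ has an accessible right adjoint.
Split equalisers are preserved by $\rQ$ and by all $\rQ'$, so $\rV$
creates equalisers of $\rV$-split pairs. Now apply Beck's theorem
\cite[VI.7]{ML98}.
\end{proof}

\begin{thm}\label{terminal}
If $\cA$ and $\cB$ are locally presentable, then every accessible law
$(\bS,\chi)$ has an accessible terminal extension $(\bC,\bS,\Omega)$. A
$\bC$-coalgebra is an object $X\in\cA$ with an $\bS$-coalgebra structure
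$x\colon\rF X\to\rS\rF X$ such that
\begin{equation}\label{descent}
\rS\rF\eta_X\circ x=\chi_{\rF X}\circ\rT x\circ\rF\eta_X .
\end{equation}
\end{thm}

\begin{proof}
Let $\cE$ be the category of such pairs $(X,x)$. By
Lemma~\ref{comonadic} with $\rP=\rF$ and $\rQ=\rS\rF$, we have
$\cE\cong\cA_\bC$ for an accessible comonad $\bC$.

We first rewrite the definition of $\cE$. For $f\colon X\to\rU Y$, let
$f^\sharp\colon X\to\rU\rS Y$ be the transpose of $\rS f^\flat\circ x$.
By the Yoneda lemma, giving $x$ amounts to giving an operation
$f\mapsto f^\sharp$ which is natural in $Y\in\cB$. The coalgebra axioms
and \eqref{descent} become
\begin{equation}\label{sharp}
\rU\epsilon^\rS_Y\circ f^\sharp=f,\qquad
\rU\Delta^\rS_Y\circ f^\sharp=f^{\sharp\sharp},\qquad
(g\circ f)^\sharp=\rD g\circ f^\sharp
\end{equation}
for all $f$ and all $g\colon\rU Y\to\rU Y'$. Indeed, the transposes of
the two sides of the last equation are the two sides of \eqref{descent}
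followed by $\rS g^\flat\circ\rS\rT f^\flat$. Note that this equation
includes the naturality in $Y\in\cB$. The morphisms of $\cE$ are the $h$
with $(f\circ h)^\sharp=f^\sharp\circ h$ for all $f$.

Since $\bD$ is a comonad, $\rU\rS Y$ is an object of $\cE$ with
$k^\sharp=\rD k\circ\rU\Delta^\rS_Y$. We claim that it is cofree on
$\rU Y$, with counit $\rU\epsilon^\rS_Y$. For $X\in\cE$ and
$f\colon X\to\rU Y$, the map $f^\sharp$ is a morphism in $\cE$, because
$$
(k\circ f^\sharp)^\sharp=\rD k\circ f^{\sharp\sharp}=k^\sharp\circ f^\sharp .
$$
If $m\colon X\to\rU\rS Y$ is any morphism in $\cE$ with
$\rU\epsilon^\rS_Y\circ m=f$, then
$f^\sharp=(\rU\epsilon^\rS_Y)^\sharp\circ m=m$. This proves the claim.

It follows that
$\Omega_Y:=(\epsilon^\rC_{\rU Y})^\sharp\colon\rC\rU Y\to\rU\rS Y$ is an
isomorphism with $\rU\epsilon^\rS\circ\Omega=\epsilon^\rC\rU$. It also
follows that for every $\bC$-coalgebra $(X,\nabla)$,
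\begin{equation}\label{sharpformula}
f^\sharp=\Omega_Y\circ\rC f\circ\nabla ,
\end{equation}
as both sides are morphisms in $\cE$ that lie over $f$. Apply this to the
cofree coalgebra on $\rU Y$, first with $f=g\circ\epsilon^\rC_{\rU Y}$ and
then with $f=\Omega_Y$. Using \eqref{sharp}, we obtain
$$
\rD g\circ\Omega_Y=\Omega_{Y'}\circ\rC g,\qquad
\rU\Delta^\rS_Y\circ\Omega_Y=\Omega_{\rS Y}\circ\rC\Omega_Y\circ\Delta^\rC_{\rU Y}.
$$
By Lemma~\ref{dictionary}, $(\bC,\bS,\Omega)$ is an extension of
$(\bS,\chi)$.

Finally, let $\ell'=(\bC',\bS',\Omega')$ be any lift and
$\sigma\colon\Xi\ell'\to(\bS,\chi)$ a morphism. Then
$\phi=\rU\sigma\circ\Omega'\colon\rC'\rJ\to\rJ\rD$ is natural on $\cK$ and
lax. Therefore, for every $\bC'$-coalgebra $(X,\nabla')$, the operation
$f^\sharp=\phi_Y\circ\rC'f\circ\nabla'$ satisfies \eqref{sharp}. This
defines a functor $\cA_{\bC'}\to\cE$ over $\cA$, which is induced by
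exactly one comonad morphism $\bC'\to\bC$. By \eqref{sharpformula}, the
functor induced by an arbitrary comonad morphism $\gamma$ is given by
$f^\sharp=\Omega_Y\circ\gamma_{\rU Y}\circ\rC'f\circ\nabla'$. The two
functors agree if and only if $\Omega\circ\gamma\rU=\phi$, as one sees by
taking $X=\rC'\rU Y$ and $f=\epsilon^{\rC'}_{\rU Y}$. So there is exactly
one morphism of lifts $(\gamma,\sigma)$.
\end{proof}

Theorems~\ref{kks}, \ref{accessible} and~\ref{terminal} together prove
Theorem~A(1).

\section{Uniqueness of extensions}\label{uniquesec}
In this section, $\cA$ and $\cB$ are locally presentable.

\subsection{Cofree lifts}
To detect a failure of uniqueness we need a supply of lifts. These will
be cofree comonads. For an accessible endofunctor $\rH$ of $\cA$,
Lemma~\ref{comonadic} with $\rP=\idty$ identifies the category of
$\rH$-coalgebras $(X,x\colon X\to\rH X)$ with $\cA_\bC$ for an accessible
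comonad $\bC$.

\begin{lem}\label{test}
Assume that any two accessible extensions of the same law are isomorphic.
Let $\phi\colon\rH\to\rH'$ be a natural transformation of accessible
endofunctors of $\cA$ such that $\phi\rU$ is invertible, and suppose that
$\rH'\rU\cong\rU\hat\rH$ for an accessible endofunctor $\hat\rH$ of $\cB$.
Then $\phi_X$ induces a bijection
$$
\cA(X,\rH X)\to\cA(X,\rH'X)
$$
for every $X\in\cA$.
\end{lem}

\begin{proof}
Let $\omega'\colon\rH'\rU\to\rU\hat\rH$ be an isomorphism and put
$\omega=\omega'\circ\phi\rU$. Let $\bC,\bC',\bS$ be the comonads
associated to $\rH,\rH',\hat\rH$. As in \cite{HJ98}, the adjunction lifts
to an adjunction between $\rH$-coalgebras and $\hat\rH$-coalgebras,
$$
\hat\rF(X,x)=\bigl(\rF X,(\omega_{\rF X}\circ\rH\eta_X\circ x)^\flat\bigr),
\qquad
\hat\rU(Y,y)=(\rU Y,\omega_Y^{-1}\circ\rU y).
$$
Indeed, $f\colon X\to\rU Y$ and $f^\flat$ are each coalgebra morphisms
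precisely when $\rU y\circ f=\omega_Y\circ\rH f\circ x$. Consequently,
$\hat\rU$ takes the cofree coalgebra on $Y$ to a cofree coalgebra on
$\rU Y$. We obtain a natural isomorphism of $\rH$-coalgebras
$\Psi\colon\rU\rS\to\rC\rU$ with $\epsilon^\rC\rU\circ\Psi=\rU\epsilon^\rS$.
Both $\Delta^\rC\rU\circ\Psi$ and $\rC\Psi\circ\Psi\rS\circ\rU\Delta^\rS$
are coalgebra morphisms to the cofree coalgebra $\rC\rC\rU$ that lie over
$\Psi$, so they agree. Thus $(\bC,\bS,\Psi^{-1})$ is a lift. In the same
way we get a lift $(\bC',\bS,\Psi'^{-1})$.

The functor $\phi_*\colon(X,x)\mapsto(X,\phi_X\circ x)$ is induced by a
comonad morphism $\gamma\colon\bC\to\bC'$. Since $\phi_*\hat\rU=\hat\rU'$,
the transformation $\gamma\rU\circ\Psi$ is a morphism of
$\rH'$-coalgebras that lies over $\rU\epsilon^\rS$, so it equals $\Psi'$.
Hence $(\gamma,\idty)$ is a morphism between two accessible extensions of
one law. By the assumption and Theorem~\ref{accessible}, both extensions
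are initial, so $\gamma$ is invertible. Therefore $\phi_*$ is an
isomorphism of categories over $\cA$, and the claim follows.
\end{proof}

\subsection{The criterion}
An initial object is \emph{strictly initial} if every morphism to it is
invertible. Note also that $X$ is a retract of some $\rU Y$ if and only if
$\eta_X$ is a split monomorphism.

\begin{thm}\label{unique}
The following are equivalent:
\begin{enumerate}
\item $\Xi\colon\cLift\to\cDist(\bT)$ is an equivalence.
\item Any two accessible extensions of the same law are isomorphic.
\item Every object of $\cA$ is strictly initial or a retract of some
$\rU Y$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2).

Assume (3). A retract of some $\rU Y$ has a solution set by
Example~\ref{solutionexa}, and any other object has the empty one. By
Theorem~\ref{solution}, $\Xi$ has a fully faithful left adjoint. Its
counit at a lift $(\bC,\bS,\Omega)$ is a morphism
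$(\gamma\colon\bC_0\to\bC,\idty)$, where $\bC_0$ is the initial extension.
The component $\gamma_X$ is invertible for $X=\rU Y$, and hence for
retracts of such objects. If $X$ is strictly initial, then $\rC_0X$ and
$\rC X$ map to $X$ and so are both initial. Thus $\gamma$ is invertible,
and (1) holds.

Now assume (2), and let $X$ be an object that is not a retract of any
$\rU Y$. We show in three steps that $X$ is strictly initial.

\emph{Step 1.} For $W\in\cA$, put $I'(W)=\cA(X,W)$, and let
$I(W)\subseteq I'(W)$ be the image of the map
$\cA(\rU\rF X,W)\to\cA(X,W)$ induced by $\eta_X$. Both are accessible
functors to $\cSet$. They agree on objects $\rU Y$, while
$\idty_X\notin I(X)$. Form the copowers
$$
\rG W=I(W)\cdot\rF X,\qquad\rG'W=I'(W)\cdot\rF X
$$
in $\cB$, and apply Lemma~\ref{test} to $\rU\rG\to\rU\rG'$ with
$\hat\rH=\rG'\rU$. It shows that the coprojection $\rF X\to\rG'X$ indexed
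by $\idty_X$ factors through $\rG X\to\rG'X$.

Let $a,b\colon\rF X\to Y$ be given. Consider the morphism $\rG'X\to Y$
that is $a$ on all summands, and the one that is $b$ on the summand
$\idty_X$ and $a$ on the others. They agree on $\rG X$, so $a=b$. Hence
every set $\cA(X,\rU Y)$ has at most one element.

\emph{Step 2.} Let $\rH'$ be the equaliser of
$\rB\eta,\eta\rB\colon\rB\rightrightarrows\rB\rB$, and let
$\phi\colon\idty\to\rH'$ be induced by $\eta$. On objects $\rU Y$, the
fork formed by $\eta$, $\rB\eta$ and $\eta\rB$ is split by $\rU\epsilon$
and $\rB\rU\epsilon$, so $\phi\rU$ is invertible. Lemma~\ref{test} with
$\hat\rH=\idty$ yields
$$
\cA(X,X)\cong\cA(X,\rH'X)\subseteq\cA(X,\rU\rF X).
$$
By Step~1, $\idty_X$ is thus the only endomorphism of $X$. Hence $I(X)$ is
empty and $\rG X$ is initial. Step~1 also gave a morphism
$\rF X\to\rG X$, so there is a morphism $X\to\rU Y$ for every $Y$. There
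is then no morphism $\rU Y\to X$, for the composite $X\to\rU Y\to X$ would
be the identity.

\emph{Step 3.} The identity comonads form an accessible lift. By (2), it
is isomorphic to the initial extension \eqref{weighted} of its law. By
Step~2 the weight $\cA(\rJ\rI-,X)$ is empty, so $X$ is initial. If
$X'\to X$ is any morphism, then no $\rU Y$ maps to $X'$ either. So $X'$ is
not a retract of any $\rU Y$, and is initial by what we have just shown.
Hence $X$ is strictly initial.
\end{proof}

\section{Mixed distributive laws}

\subsection{The comparison functor}
A law $(\bC,\theta)$ determines a comonad $\tilde\bC$ on $\cA^\bB$, given
by $\tilde\rC(X,\alpha)=(\rC X,\rC\alpha\circ\theta_X)$. This identifies
$\cMix(\bB)$, up to equivalence, with the category of lifts through the
Eilenberg-Moore adjunction \cite{App65,Wol73,Joh75}. We write
$\tilde\gamma$ for the lift of a morphism $\gamma$.

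The comparison functor is $\rK Y=(\rU Y,\rU\epsilon_Y)$, and
\eqref{thetachar} says that $\Omega_Y$ is an algebra morphism
$\tilde\rC\rK Y\to\rK\rS Y$. By Theorem~\ref{kks}, a lift that $\Theta$
maps to $(\bC,\theta)$ is therefore the same as a comonad $\bS$ on $\cB$
with a lax isomorphism $\Omega\colon\tilde\rC\rK\to\rK\rS$. A morphism of
lifts over $\gamma$ is a comonad morphism $\sigma$ with
\begin{equation}\label{sigma}
\rK\sigma\circ\Omega=\Omega'\circ\tilde\gamma\rK .
\end{equation}

\begin{lem}\label{automatic}
Suppose that the map $\tau\mapsto\rK\tau\circ\Omega$ is injective on
natural transformations from $\rS$ to any endofunctor of $\cB$. Then every
natural transformation $\sigma$ that satisfies \eqref{sigma} for a
morphism $\gamma$ in $\cMix(\bB)$ is a comonad morphism.
\end{lem}

\begin{proof}
Both $\Omega$ and $\psi=\Omega'\circ\tilde\gamma\rK$ are lax. Hence the
given map sends both $\epsilon^{\rS'}\circ\sigma$ and $\epsilon^\rS$ to
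$\epsilon^{\tilde\rC}\rK$. It sends both $\Delta^{\rS'}\circ\sigma$ and
$\sigma\rS'\circ\rS\sigma\circ\Delta^\rS$ to
$\psi\rS'\circ\tilde\rC\psi\circ\Delta^{\tilde\rC}\rK$.
\end{proof}

\subsection{A characterisation of monadicity}

\begin{thm}\label{mixed}
Let $\cA$ and $\cB$ have finite products.
\begin{enumerate}
\item $\Theta$ is faithful, respectively fully faithful, if and only if
$\rK$ is.
\item $\Theta$ has a fully faithful left adjoint if and only if $\rK$ has
one.
\item $\Theta$ is an equivalence if and only if $\rU$ is monadic.
\item If every mixed distributive law arises from $\rF\dashv\rU$, then
$\rK$ is essentially surjective.
\end{enumerate}
\end{thm}

\begin{proof}
We first pass from $\rK$ to $\Theta$. If $\rK$ is faithful, then $\gamma$
determines $\sigma$ by \eqref{sigma}. If $\rK$ is fully faithful, then
\eqref{sigma} has a solution for each $\gamma$, and it is a comonad
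morphism by Lemma~\ref{automatic}.

Suppose that $\rL\dashv\rK$ has invertible unit $u$ and counit $e$. Given
$(\bC,\theta)$, the functor $\rS=\rL\tilde\rC\rK$ is a comonad with
$$
\epsilon^\rS=e\circ\rL\epsilon^{\tilde\rC}\rK,\qquad
\Delta^\rS=\rL\tilde\rC u\tilde\rC\rK\circ\rL\Delta^{\tilde\rC}\rK .
$$
The isomorphism $\Omega=u\tilde\rC\rK\colon\tilde\rC\rK\to\rK\rS$ is lax,
by the naturality of $u$ and a triangle identity. So we have a lift over
$(\bC,\theta)$. For this lift, $\tau\mapsto\rK\tau\circ\Omega$ is the
adjunction bijection. Hence, for any other lift and any $\gamma$, equation
\eqref{sigma} has a unique solution, which is a comonad morphism by
Lemma~\ref{automatic}. Thus $\Theta$ has a left adjoint whose unit is the
identity.

For the converse statements we exhibit $\rK$ as a retract of $\Theta$.
For $Z\in\cB$, the comonads $\rU Z\times-$ and $Z\times-$ form a lift
$\rP Z$, since $\rU$ preserves products. For a lift
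$\ell=(\bC,\bS,\Omega)$ put $\rE\ell=\rS1$, where $1$ is the terminal
object. The comonad morphisms $\bS\to Z\times-$ are precisely the
transformations $(f\circ\rS!,\epsilon^\rS)$ with $f\colon\rS1\to Z$, where
$!$ denotes the morphism to $1$. Similarly, comonad morphisms
$\bC\to\rU Z\times-$ correspond to morphisms $g\colon\rC\rU1\to\rU Z$. Such
a pair is a morphism $\ell\to\rP Z$ if and only if $g=\rU f\circ\Omega_1$.
Therefore $\rE\dashv\rP$, with invertible counit $Z\times1\to Z$.

The same construction for the Eilenberg-Moore adjunction gives an
adjunction $\rE'\dashv\rP'\colon\cA^\bB\to\cMix(\bB)$ with invertible
counit. As $\rK$ preserves finite products, we have
$$
\Theta\rP\cong\rP'\rK,\qquad\rE'\Theta\cong\rK\rE ,
$$
the second isomorphism being $\Omega_1$.

Since $\rP$ and $\rP'$ are fully faithful, the first isomorphism completes
the proof of (1). If $\Theta$ is essentially surjective, then so is
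$\rK\rE\cong\rE'\Theta$, which proves (4). If $\Theta$ has a fully
faithful left adjoint $\Theta_!$, put $\rL=\rE\Theta_!\rP'$. Then,
naturally in $M\in\cA^\bB$ and $Z\in\cB$,
$$
\cB(\rL M,Z)\cong\cMix(\bB)(\rP'M,\Theta\rP Z)\cong\cA^\bB(M,\rK Z),
$$
so $\rL\dashv\rK$. Moreover,
$\rK\rL\cong\rE'\Theta\Theta_!\rP'\cong\idty$. Any such isomorphism forces
the unit to be invertible \cite[Lemma~A1.1.1]{Joh02}, and this proves (2).
Finally, (3) follows from (1) and (2).
\end{proof}

\begin{exa}
Let $\rU$ be the forgetful functor from torsion-free abelian groups to
sets, so that $\cA^\bB$ is the category of all abelian groups. By
Theorem~\ref{unique}, each comonad distributive law arises from an
essentially unique lift. In contrast, the mixed law $\rP'(\mathbb Z/2)$
arises from no lift, as $\rS1$ would have to be $\mathbb Z/2$.
\end{exa}

\section{Examples and counterexamples}\label{examplesec}

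\subsection{A law which does not arise}
Some assumption on $\cA$ is needed even for finite categories. Let $\cA$
be the poset $\{a,z,1\}$ with top element $1$ and with $a,z$ incomparable.
On the reflective subposet $\cB=\{a,1\}$ we have $\bT=\idty$, and the
constant comonad $a$ has no extension, as $\rC z$ would be a lower bound
of $a$ and $z$. The next example shows that local presentability alone
is not enough either.

Let $\cA$ be the presheaf category of directed multigraphs. A vertex is
\emph{looped} if there is an edge from it to itself. Let $\cB$ be the full
subcategory of graphs with no parallel edges and at most one looped
vertex. It is closed under filtered colimits and reflective: $\rF$
identifies all looped vertices, and then all parallel edges. So $\cB$ is
locally finitely presentable, and the inclusion $\rU$, which we suppress,
is finitary and monadic. We may take $\bT=\idty$, so every comonad $\bS$
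on $\cB$ has the distributive law $\chi=\idty$.

\begin{defn}
A \emph{ladder} in $Y\in\cB$ is a family
$s=(s^0_\beta,s^1_\beta)_{\beta<\alpha}$ of pairs of vertices, indexed by
an ordinal $\alpha$ called its \emph{length}, such that
$s^0_\beta\neq s^1_\beta$ for all $\beta$, and there are edges
$s^i_\beta\to s^i_\gamma$ for $i=0,1$ and all $\beta<\gamma<\alpha$.
\end{defn}

No pair occurs twice in a ladder, since its entries would be two distinct
looped vertices. So the ladders in $Y$ form a set. In the manner of
Kurepa's tree of well-ordered chains, we turn it into a graph
$\Lad\,Y\in\cB$. Its vertices are the ladders and one further vertex
$\infty$. There is an edge $s\to t$ if $s$ is a proper initial segment of
$t$, and an edge from every vertex to $\infty$. Thus $\infty$ is the only
looped vertex.

For $g\colon Y\to Y'$, let $\Lad(g)$ send $s$ to its image $gs$ if this is
a ladder, and let it send all other vertices to $\infty$. If $gs$ is a
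ladder, then so are the images of the initial segments of $s$, and if
$g'gs$ is a ladder, then so is $gs$. Hence $\Lad(g)$ is a graph morphism
and $\Lad$ is a functor. Put
$$
\rS Y=Y\times\Lad\,Y .
$$
Write $s|\beta$ for the initial segment of $s$ of length $\beta$. Then
$$
s^+=\bigl((s^0_\beta,s|\beta),(s^1_\beta,s|\beta)\bigr)_{\beta<\alpha}
$$
is a ladder in $\rS Y$. We also set $\infty^+=\infty$.

\begin{lem}
The formulas $\epsilon^\rS(y,s)=y$ and $\Delta^\rS(y,s)=((y,s),s^+)$ define
a comonad $\bS$ on $\cB$.
\end{lem}

\begin{proof}
We have $(s|\beta)^+=s^+|\beta$, so $\Delta^\rS$ is a graph morphism.
Naturality amounts to $\Lad(\rS g)(s^+)=(\Lad(g)s)^+$. If $gs$ is a
ladder, both sides are $(gs)^+$. If $gs^0_\beta=gs^1_\beta$ for some
$\beta$, then $\rS g$ identifies the two entries of $s^+$ at $\beta$, and
both sides are $\infty$. The counit laws follow from
$\Lad(\epsilon^\rS)(s^+)=s$. Coassociativity follows from
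$\Lad(\Delta^\rS)(s^+)=s^{++}$, where both sides have the entries
$((s^i_\beta,s|\beta),(s|\beta)^+)$.
\end{proof}

\begin{thm}\label{counter}
There is no lift $(\bC,\bS,\Omega)$ with this comonad $\bS$. In
particular, the law $\chi=\idty\colon\bT\bS\to\bS\bT$ does not arise from
$\rF\dashv\rU$.
\end{thm}

\begin{proof}
Suppose there is one. Let $X\in\cA$ have the vertices $0,1$ and exactly
one edge $i\to j$ for all $i,j$. Put $Y=\rF\rC X$, write
$\eta\colon\rC X\to Y$ for the reflection, and let
$$
h=\Omega_Y\circ\rC\eta\circ\Delta^\rC_X\colon\rC X\to\rS Y .
$$
Choose an ordinal $\alpha$ that exceeds the length of every ladder in $Y$.

Let $W\in\cB$ have the vertex set $\{0,1\}\times\alpha$, with an edge
$(i,\beta)\to(j,\gamma)$ exactly when $\beta<\gamma$. It contains the
ladder $w=((0,\beta),(1,\beta))_{\beta<\alpha}$. The graph morphism
$$
\nabla\colon W\to\rS W,\qquad(i,\beta)\mapsto((i,\beta),w|\beta)
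$$
is an $\bS$-coalgebra structure, because
$\Lad(\nabla)(w|\beta)=(w|\beta)^+$. Hence $\Omega_W^{-1}\circ\nabla$ is a
$\bC$-coalgebra structure on $W$. The projection $p\colon W\to X$,
$(i,\beta)\mapsto i$, thus induces a $\bC$-coalgebra morphism
$f\colon W\to\rC X$ with $\epsilon^\rC_X\circ f=p$. Put $g=\eta\circ f$,
which is a morphism in $\cB$. Then
$$
h\circ f=\Omega_Y\circ\rC g\circ\Omega_W^{-1}\circ\nabla=\rS g\circ\nabla ,
$$
that is, $h(f(i,\beta))=(g(i,\beta),\Lad(g)(w|\beta))$.

We show by transfinite induction that $g(0,\beta)\neq g(1,\beta)$ for all
$\beta<\alpha$. If this holds below $\beta$, then
$\Lad(g)(w|\beta)\neq\infty$. So $h(f(i,\beta))$ is not looped, and
therefore neither is $f(i,\beta)$. The vertices $f(0,\beta)$ and
$f(1,\beta)$ are distinct, as $\epsilon^\rC_X$ maps them to $0$ and $1$.
But $\eta$ identifies distinct vertices only if both are looped. This
completes the induction. Hence $gw$ is a ladder of length $\alpha$ in $Y$,
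a contradiction.
\end{proof}

This proves Theorem~A(4).

\subsection{Pointed categories}
For categories with a zero object, and so in particular for additive
ones, the solution set hypothesis in Theorem~\ref{solution} is the best
possible.

\begin{thm}\label{pointed}
Let $\cA$ and $\cB$ be locally presentable, with $\cA$ pointed. Then every
law has an initial extension if and only if the image of $\rU$ has
solution sets.
\end{thm}

\begin{proof}
One direction is Theorem~\ref{solution}. For the other, suppose that
$X\in\cA$ has no solution set. Then there is an object $Q=\rU Y_0\neq0$.
Moreover, for each regular cardinal $\lambda$ we can choose
$p_\lambda\colon\rU Y_\lambda\to X$ that does not factor through any
$\rU Y$ with $Y$ $\lambda$-presentable.

For $W\in\cA$, let $I_\lambda(W)$ be the set of morphisms
$f\colon\rU Y_\lambda\to W$ through which $p_\lambda$ factors. Define
$$
\rG_\lambda W=\rF\Bigl(\coprod_{I_\lambda(W)}Q\Bigr),\qquad
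\rG W=\rF\Bigl(\coprod_\lambda\coprod_{I_\lambda(W)}Q\Bigr).
$$
The second formula is used only for $W\cong\rU Y$, where $I_\lambda(W)$ is
empty for all large $\lambda$. A morphism $g\colon W\to W'$ acts by mapping
the summand $f$ identically to the summand $g\circ f$ if
$g\circ f\in I_\lambda(W')$, and to zero otherwise. This is functorial,
since $p_\lambda$ factors through $g\circ f$ whenever it factors through
$g'\circ g\circ f$.

Put $\rS Y=Y\times\rG\rU Y$ and $\rD f=f\times\rU\rG f$ for $f$ in $\cK$.
The morphisms $\iota_Y=(\idty,0)\colon\rU Y\to\rU\rS Y$ are natural on
$\cK$. Define
$$
\epsilon^\rS=\pi_1,\qquad\Delta^\rS_Y=(\idty,\rG\iota_Y\circ\pi_2).
$$
The comonad axioms follow from $\rU\epsilon^\rS_Y\circ\iota_Y=\idty$ and
$\rU\Delta^\rS_Y\circ\iota_Y=\iota_{\rS Y}\circ\iota_Y$, and
$\rU\epsilon^\rS,\rU\Delta^\rS$ are natural on $\cK$. By
Section~\ref{cokleisli} we have a law $(\bS,\chi)$.

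Since $\rG_\lambda$ is defined on all of $\cA$, the same formulas give a
lift $\ell_\lambda$ with $\rC_\lambda W=W\times\rU\rG_\lambda W$ and
$\rS_\lambda Y=Y\times\rG_\lambda\rU Y$. The transformation
$\rG\to\rG_\lambda$ that sends all other summands to zero induces a
morphism $\sigma_\lambda\colon(\bS,\chi)\to\Xi\ell_\lambda$.

Suppose that $(\bC,\bS,\Omega)$ is an initial extension of $(\bS,\chi)$.
Then each $\sigma_\lambda$ is part of a morphism of lifts
$(\gamma_\lambda,\sigma_\lambda)$. Let $j_\lambda\colon Q\to\rU\rG\rU Y_\lambda$
be the coprojection indexed by $\idty\in I_\lambda(\rU Y_\lambda)$ followed
by $\eta$, and put
$$
q_\lambda=\rC p_\lambda\circ\Omega_{Y_\lambda}^{-1}\circ(0,j_\lambda)
\colon Q\to\rC X .
$$
By naturality,
$(\gamma_\mu)_X\circ q_\lambda=\rC_\mu p_\lambda\circ\rU\sigma_\mu\circ(0,j_\lambda)$.
The second component of this morphism is zero for $\mu\neq\lambda$. For
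$\mu=\lambda$, it is the coprojection indexed by $p_\lambda\in I_\lambda(X)$
followed by $\eta$. This is nonzero, since the codiagonal
$\coprod Q\to Q=\rU Y_0$ factors through $\eta$. So the $q_\lambda$ form a
proper class of distinct morphisms $Q\to\rC X$, which is impossible.
\end{proof}

This completes the proof of Theorem~A. Pointedness cannot be dropped:

\begin{exa}
Let $\cA$ be the product of the category of commutative rings with the
poset $\{0<1\}$. Let $X=(0,0)$, where the first entry is the zero ring, and
let $\cB$ consist of the objects not isomorphic to $X$. It is reflective
and closed under filtered colimits. Here $\rJ\downarrow X$ is the category
of nonzero rings. As there are arbitrarily large fields, $X$ has no
solution set.

Nevertheless, the colimit \eqref{pointwise} exists for every $\bS$, so
every law has an initial extension. Only the object $X$ needs attention.
If there is no cocone to a nonzero ring, the colimit is $X$. Otherwise,
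let $c_Y\colon\rS Y\to E$ be a cocone with $E\in\rJ\downarrow X$. Then
$k_Y=\rS c_Y\circ\Delta^\rS_Y$ is a cocone as well, and every cocone $d$
satisfies
$$
d_Y=d_Y\circ\rS\epsilon^\rS_Y\circ\Delta^\rS_Y
=d_{\rS Y}\circ\Delta^\rS_Y=d_E\circ k_Y .
$$
So the colimit is the coequaliser of $k_E$ and $\idty_{\rS E}$.
\end{exa}

\subsection{Modules and cyclic homology}
Let $A\to H$ be a ring homomorphism, $\rU\colon H\cMod\to A\cMod$ the
restriction functor and $\rF=H\otimes_A-$. As $\rU$ is monadic, a mixed
distributive law $\theta$ on $A\cMod$ lifts to a comonad distributive law
$\tilde\theta$ on $H\cMod$. This is the construction underlying the
$2$-functor $i$ in \cite[Section~2.6]{KKS15}.

\begin{cor}\label{modules}
Let $\bS$ be any comonad on $H\cMod$ and $\chi\colon\bT\bS\to\bS\bT$ any
distributive law.
\begin{enumerate}
\item There is a mixed distributive law $\theta\colon\bB\bC\to\bC\bB$ on
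$A\cMod$ such that $(\bS,\chi)\cong(\tilde\bC,\tilde\theta)$.
\item For such a law $\theta$, right $\chi$-coalgebra structures on a
functor $\rM$ with values in $H\cMod$ correspond to $\bC$-coalgebra
structures on $\rU\rM$.
\item The functor $\cMix(\bB)\to\cDist(\bT)$, $\theta\mapsto\tilde\theta$,
is an equivalence if and only if $X\to H\otimes_AX$ is a split
monomorphism of $A$-modules for every $A$-module $X$.
\end{enumerate}
\end{cor}

\begin{proof}
The functor in (3) is $\Xi$ composed with an inverse of the equivalence
$\Theta$. Since $\rU$ has the right adjoint $\mathrm{Hom}_A(H,-)$, part (1)
follows from Theorem~\ref{solution}. Part (2) is then
\cite[Proposition~3.2]{KKS15}, which gives this correspondence for every
law arising from a lift. Part (3) follows from Theorem~\ref{unique}, as the
zero module is a retract of $\rU0$.
\end{proof}

So every duplicial structure that the B\"ohm-\c Stefan construction puts
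on the bar construction of $\bT$ comes from a mixed distributive law over
the base ring. The condition in (3) holds if $A$ is a field and $H\neq0$.
It fails for $\mathbb Z\to\mathbb Z/p$, where the identity comonad and the
$p$-torsion comonad $\mathrm{Hom}(\mathbb Z/p,-)$ on abelian groups are
nonisomorphic extensions of the same law.

\end{document}
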